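\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Five general forms and the strong Lefschetz property]{Five general forms restore the strong Lefschetz property for powers of linear forms in $\K[x,y,z]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almeida and Andrade, and independently Migliore and Nagel, showed that the square of a general linear form $L$ has maximal rank on any quotient of $\K[x,y,z]$ by powers of general linear forms, where $\K$ has characteristic zero. This fails for higher powers of $L$, whose ranks are governed by the SHGH conjecture. We prove that changing five generators removes all failures. If the five generators of lowest degree are general forms, or products of general linear forms, and the others are any number of arbitrary powers of general linear forms, then every power of $L$ has maximal rank and the Hilbert series is that of general forms. In four variables such ideals have the weak Lefschetz property. For ideals generated by powers alone, we give a positive answer to a question of Schenck and Seceleanu when the linear forms are general and enough exponents are minimal: a general form of any degree has maximal rank.
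\end{abstract}

\thanks{{\it 2020 Mathematics Subject Classification.} 13E10, 13D40, 14C20}

\maketitle

\tableofcontents

\section{Introduction}

Let $\K$ be a field of characteristic zero and $A$ an artinian graded quotient of a polynomial ring over $\K$. The algebra $A$ has the {\it Strong Lefschetz Property} (SLP) if, for a general linear form $L$, the maps $\times L^k:[A]_{j-k}\to[A]_j$ have maximal rank for all $j$ and $k$. It has the {\it Weak Lefschetz Property} (WLP) if this holds for $k=1$. It has the {\it Maximal Rank Property} (MRP) if this holds for all $k$ once $L^k$ is replaced by a general form of degree $k$.

We are interested in quotients of $R=\K[x,y,z]$ by powers of linear forms. Schenck and Seceleanu \cite{SS} showed that they all have the WLP, observed that the SLP can fail, and asked whether the MRP always holds. For general linear forms, Almeida and Andrade \cite{AA} and Migliore and Nagel \cite{MN} proved that $\times L^2$ has maximal rank, completing work begun in \cite{MMN} and \cite{MM}. The map $\times L^3$ is described in \cite{MN}. To know the rank of every $\times L^k$ is to know the dimension of every plane linear system with general multiple base points. These dimensions are predicted by the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture. The recent proof of Nagata's conjecture \cite{OAI} shows that many such systems are empty, but does not compute the dimensions of the others.

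At the other extreme, Anick \cite{An} proved Fr\"oberg's conjecture \cite{Fr} in three variables: the quotient of $R$ by general forms of degrees $d_1,\dots,d_r$ has Hilbert series
\begin{equation}\label{froberg}
\left[\frac{\prod_{i=1}^r(1-t^{d_i})}{(1-t)^3}\right],
\end{equation}
where the series is cut off at its first non-positive coefficient. Shapiro \cite{Sh} and Wang \cite{Wa} studied generators lying between powers and general forms, and found that attaching a few extra factors to each power need not give \eqref{froberg}.

Our main result is that it is enough to change five generators, however many generators there are and whatever their degrees.

\begin{thm}\label{main}
Let $r\ge5$ and $1\le d_1\le\dots\le d_r$. Let $F_1,\dots,F_5$ be general forms, or products of general linear forms, of degrees $d_1,\dots,d_5$. Let $\ell_6,\dots,\ell_r$ be general linear forms and set
\[
I=(F_1,\dots,F_5,\ \ell_6^{d_6},\dots,\ell_r^{d_r}).
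\]
\begin{itemize}
\item[(a)] In three variables, the quotient by $I$ has the SLP and its Hilbert series is \eqref{froberg}.
\item[(b)] In four variables, the quotient by $I$ has the WLP.
\end{itemize}
\end{thm}

All three conclusions fail for ideals of powers alone (see \cite{SS}, \cite{MMN} and Remark \ref{one}). For those ideals the same method gives the following answer to the question of Schenck and Seceleanu.

\begin{thm}\label{mrp}
Let $A=R/(\ell_1^{a_1},\dots,\ell_r^{a_r})$, where $r\ge3$, the $\ell_i$ are general linear forms and $1\le a_1\le\dots\le a_r$. Let $F$ be a general form of any degree $k\ge1$. Then $\times F:[A]_{j-k}\to[A]_j$ has maximal rank whenever $j+1\ge36(j+1-a_1)$. If at least $36^2$ of the exponents are equal to $a_1$, then $A$ has the MRP.
\end{thm}

We neither prove nor use the SHGH conjecture, and the question of Schenck and Seceleanu remains open for special linear forms and for ideals with few generators of least degree. The constants $5$ and $36$ are probably not optimal, although $5$ cannot be replaced by $1$.

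The proofs have two steps. We first show that the Hilbert function of an ideal of powers exceeds its expected value by at most the length of about three fat points (Lemma \ref{packing}). We then show that the linear factors of a general product can absorb a fixed part of this error (Proposition \ref{exchange} and Lemma \ref{step}). Five products absorb all of it.

\section{Preliminaries}

Here we set up notation, recall the results to be quoted, and prove an estimate for fat points. All our statements concern the ranks of matrices for general values of their parameters, so we may take $\K$ algebraically closed. We write $[a]_+=\max\{a,0\}$. We use semicontinuity freely: specializing the generators of an ideal, or replacing a subspace by its limit in a Grassmannian, cannot decrease the dimension of a quotient.

Throughout, a degree $j$ is fixed, and for a homogeneous ideal $J$ we put
\[
h(J)=\dim_\K[R/J]_j.
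\]
The {\it multiplicity} of a generator of degree $a\le j$ is the positive integer $j+1-a$. The name comes from the duality of Emsalem and Iarrobino \cite{EI}.

\begin{thm}\label{duality}
Let $\mathfrak p_i$ be the ideal of the point of $\PP^2$ dual to the linear form $\ell_i$, and let $1\le a_i\le j$. Then
\[
h(\ell_1^{a_1},\dots,\ell_r^{a_r})=\dim_\K[\mathfrak p_1^{j+1-a_1}\cap\dots\cap\mathfrak p_r^{j+1-a_r}]_j.
\]
\end{thm}

Besides this and Anick's theorem, we quote two classical results.

\begin{rem}\label{classical}
(1) Nagata \cite{Na} proved that, for $s\ge4$, a plane curve with multiplicity at least $m\ge1$ at $s^2$ general points has degree greater than $sm$.

(2) By Stanley \cite{St}, $R/(x^{d_1},y^{d_2},z^{d_3})$ has the SLP. Hence $\times L^{d_4}$ maps onto its component of degree $j$ as soon as $2j-d_4\ge d_1+d_2+d_3-3$. In particular, if $d_1\le\dots\le d_4$, the quotient of $R$ by four powers of general linear forms with these exponents vanishes in all degrees $j\ge d_3+d_4$.
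\end{rem}

The next lemma is standard.

\begin{lem}\label{binary}
Let $U\subset[\K[x,z]]_n$ be a subspace of codimension $v$, let $\beta\ge0$, and let $\lambda\in\K[x,z]$ be a general linear form. Then $U$ and the multiples of $\lambda^{[n+1-\beta]_+}$ span a subspace of $[\K[x,z]]_n$ of codimension $[v-\beta]_+$.
\end{lem}

\begin{proof}
Under apolarity, the orthogonal of this span consists of the forms in $U^\perp$ that vanish to order at least $\beta$ at the point dual to $\lambda$. The Wronskian of $U^\perp$ is not zero, so its orders of vanishing at a general point are $0,\dots,v-1$.
\end{proof}

For a finite list $N$ of multiplicities and $0\le\kappa\le j$, define
\[
w_N(t)=j+1-t-\sum_{n\in N}[n-t]_+,\qquad E_N(\kappa)=\sum_{t=0}^{\kappa-1}w_N(t).
\]
If $H$ is the Hilbert function of $R$ modulo a nonzero form of degree $\kappa$, then
\begin{equation}\label{hypersurface}
H(j-a)=\sum_{t=0}^{\kappa-1}[j+1-a-t]_+ .
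\end{equation}
Let $X$ be generated by powers of general linear forms with list of multiplicities $N$, and let $L$ be a general linear form. By \eqref{hypersurface}, $E_N(\kappa)$ is the value that $h(X,L^\kappa)$ takes when the generators of $X$ have no relation of degree $j$ modulo $L^\kappa$. Filter $R/(X,L^\kappa)$ by the powers of $L$. The graded pieces are quotients of shifts of $R/(X,L)$, so Lemma \ref{binary} gives
\begin{equation}\label{rows}
h(X,L^\kappa)\le\sum_{t=0}^{\kappa-1}[w_N(t)]_+ .
\end{equation}

We need a second bound, with an error independent of $j$ and of the number of generators. Dumnicki and Jarnicki \cite{DJ} proved that a plane system with multiplicities at most $m$ is non-special if its virtual dimension, as a vector space, exceeds $2m(2m-1)$. The lemma below uses monomial diagrams as they and Yang \cite{Ya} do. It allows one point of arbitrary multiplicity and also covers negative virtual dimension.

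\begin{lem}\label{packing}
Let $X$, $N$ and $L$ be as above. Suppose that all entries of $N$ are at most $m$, where $m\ge0$, and that $\kappa\le j+1-m$. Put $\mu=\min\{\kappa,m\}$ and $E=E_N(\kappa)$. Then
\[
h(X,L^\kappa)\le\max\left\{0,\ E,\ \frac12\left(E+3\binom\mu2\right)\right\}.
\]
\end{lem}

\begin{proof}
We may assume that $\kappa\ge1$ and that $N$ is not empty. For a sequence of integers $v=(v_0,\dots,v_{n-1})$, possibly with negative entries, let $P(v)$ be the span of the monomials $x^iy^t$ with $0\le t<n$ and $0\le i<v_t$. Let $D(v;N)$ be the dimension of the subspace of $P(v)$ having at least the multiplicities $N$ at general points of the affine plane. Place the point dual to $L$ at infinity on the $y$-axis. Theorem \ref{duality} gives
\[
h(X,L^\kappa)=D(v;N),\qquad v=(j+1,j,\dots,j+2-\kappa).
\]

By Vandermonde's determinant, the span of $e$ distinct powers of one variable has orders of vanishing $0,\dots,e-1$ at the point $1$. This has two consequences.

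First, substitute $y\mapsto1+\eps y$ and let $\eps\to0$. Each column of $P(v)$ slides down, so $P(v)$ tends to $P(v')$, where $v'$ is $v$ sorted in decreasing order. Hence $D(v;N)\le D(v';N)$.

Second, move a point of multiplicity $m'$ to the origin. The polynomials satisfying its conditions are spanned by the $x^iy^t$ with $[m'-t]_+\le i<v_t$. Under $x\mapsto1+\eps x$ this space tends to $P(v'')$, where $v''_t=v_t-[m'-t]_+$. Hence $D(v;N)\le D(v'';N\setminus\{m'\})$.

By a {\it step} we mean this subtraction, applied to a decreasing sequence and followed by sorting.

\smallskip
{\it Reduction to at most $2\mu$ entries.} If $\kappa\le2m$, the initial sequence has at most $2\mu$ entries and we leave it as it is. Suppose that $\kappa>2m$. The initial entries exceed $m$, and consecutive entries differ by at most $1$. A step preserves the latter property: the differences after subtraction lie in $\{-1,0,1\}$, so the values still form an interval. Thus $v_t\ge v_0-t$, and an entry changed by a step becomes at least $v_0-m$. Perform steps as long as $v_0>2m$. All entries stay greater than $m$. If the points run out, we get $h(X,L^\kappa)\le\sum v_t=E$ and are done. Otherwise $m<v_t\le2m$ for all $t$. Exchanging $x$ and $y$ replaces $v$ by the conjugate partition. Padded with zeros, this has $2m$ entries, of which the first $m$ are equal.

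Call an entry of a sequence {\it linked} if every integer between it and the largest entry occurs in the sequence. In both cases we now have a decreasing sequence of $n\le2\mu$ non-negative entries, of which the first $\min\{m,n\}$ are linked.

\smallskip
{\it The remaining steps.} Suppose that exactly the first $b\ge\min\{m,n\}$ entries are linked. A step changes only entries among these, and after subtraction their values still form an interval. If $b<n$, then $b\ge m$, so $v_{b-1}$ drops by at most $1$, whereas $v_b\le v_{b-1}-2$. So the largest entry is still among these $b$, and they remain linked. As before, a changed entry becomes at least $v_0-m$. Also, the largest entry never increases.

Perform all remaining steps and call the result $v$. Then $\sum v_t=E$ and $h(X,L^\kappa)\le\sum[v_t]_+$. We are done unless $v$ has both positive and negative entries. In that case each negative entry has been changed, so it is linked and at least $v_0-m$. It follows that $M=\max|v_t|$ is at most $m-1$, and that $0,1,\dots,M$ all occur among the $|v_t|$. In particular $M\le\min\{m,n\}-1=\mu-1$, and
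\[
2\sum[v_t]_+-E=\sum|v_t|\le nM-\binom{M+1}2\le2\mu(\mu-1)-\binom\mu2=3\binom\mu2.\qedhere
\]
\end{proof}

\section{Main Results}

Two known facts show that the error in Lemma \ref{packing} cannot simply be dropped.

\begin{itemize}
\item[(1)] Five powers of general linear forms can have too large a Hilbert function, because of the conic through the dual points (see \cite{Sh} and Remark \ref{one}).
\item[(2)] For $r$ powers of general linear forms with the same exponent $a$, the map $\times L^3$ fails to have maximal rank whenever $r\ge4$ is even and $r-1$ divides $a$ (see \cite{MN}). Thus Theorem \ref{mrp} is false for $F=L^k$, however many generators one requires.
\end{itemize}

The following inequality measures what is gained on replacing $L^k$ by a product of $k$ general linear forms. It holds for an arbitrary ideal $J$. Its proof uses residual exact sequences as in Hirschowitz's Horace method \cite{Hi}, and the bookkeeping was suggested by the Gale--Ryser theorem \cite{Ry}.

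\begin{prop}\label{exchange}
Let $J\subset R$ be a homogeneous ideal. Let $\ell_1,\dots,\ell_q$ and $L$ be general linear forms, and let $F$ be a product of $k\le j$ general linear forms. For positive integers $b_1,\dots,b_q$ put $\beta(s)=\sum_{i}[j+1-b_i-s]_+$. Then
\[
h(J,\ell_1^{b_1},\dots,\ell_q^{b_q},F)\le\max_{0\le\kappa\le k}\left\{h(J,L^\kappa)-\sum_{s=k-\kappa}^{k-1}\beta(s)\right\}.
\]
If $q=1$, the maximum may be taken over $0\le\kappa\le\min\{k,b_1\}$.
\end{prop}

\begin{proof}
Choose coordinates with $y=L$. Specialize $\ell_i$ to $y+\eps c_iz$, with general constants $c_i$, and let $\eps\to0$. The ideal of $\K[y,z]$ generated by the powers tends to a monomial ideal $\fb$. Apply Lemma \ref{binary} successively to the forms $y+c_iz$ and then to $z$. It shows that
\begin{equation}\label{lex}
[\fb]_{j-s}\ \text{ consists of the multiples of }\ y^{[j-s+1-\beta(s)]_+}.
\end{equation}
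Let $f(s,e)$ be the value of $h(J,\fb,y^eG)$ for a product $G$ of $s$ general linear forms. It is enough to bound $f(k,0)$. We claim that, for $s+e<k$,
\begin{equation}\label{recursion}
f(s+1,e)\le\max\{f(s,e),\ f(s,e+1)-\beta(s)\}.
\end{equation}

Fix a general $G$, and put $Q=(J,\fb):y^eG$ and $n=j-s-e$. For every linear form $\ell$,
\begin{equation}\label{residual}
h(J,\fb,y^eG\ell)=f(s,e)+\dim_\K[R/(Q,\ell)]_n .
\end{equation}
Taking $\ell=y$ shows that $v=\dim_\K[R/(Q,y)]_n$ equals $f(s,e+1)-f(s,e)$. Put $a=[n+1-\beta(s)]_+$. By \eqref{lex}, $Q$ contains all multiples of $y^a$ in $[\K[y,z]]_n$.

Now take $\ell=y-\eps\lambda$, where $\lambda\in\K[x,z]$ is a general linear form and $\eps\ne0$. The ring $\K[y,z]$ maps onto $R/(\ell)$, in which $y$ and $\lambda$ are proportional. Therefore $(Q,\ell)$ and $(Q,\ell,\lambda^a)$ agree in degree $n$. Letting $\eps\to0$ in the second ideal and using Lemma \ref{binary}, we obtain for general $\eps$
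\[
\dim_\K[R/(Q,\ell)]_n\le\dim_\K[R/(Q,y,\lambda^a)]_n=[v-\beta(s)]_+ .
\]
Together with \eqref{residual}, this proves \eqref{recursion}.

Iterating \eqref{recursion} gives
\[
f(k,0)\le\max_{S\subset\{0,\dots,k-1\}}\Big\{f(0,|S|)-\sum_{s\in S}\beta(s)\Big\}.
\]
Since $\beta$ is non-increasing, the sum for $|S|=\kappa$ is smallest when $S=\{k-\kappa,\dots,k-1\}$. As $f(0,\kappa)\le h(J,y^\kappa)$, the first assertion follows. If $q=1$, then $\fb=(y^{b_1})$ and $f(0,\kappa)$ is constant for $\kappa\ge b_1$, which gives the second.
\end{proof}

It is convenient to express the case $q=1$ by an operator. For a function $g$ on $\{0,\dots,d\}$ and a positive integer $m$, define
\[
(T_mg)(\kappa)=\max_{0\le\kappa'\le\kappa}\Big\{g(\kappa')-\sum_{t=0}^{\kappa'-1}[m-\kappa+1+t]_+\Big\}.
\]
This operator preserves inequalities between functions. Let $f$ and $f'$ be a power of a general linear form and a product of general linear forms, {\it in either order}. Suppose that $\kappa=\deg f\le\deg f'\le j$, and let $m$ be the multiplicity of $f'$. For $q=1$ the bound of Proposition \ref{exchange} is symmetric in $k$ and $b_1$, and it reads
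\begin{equation}\label{operator}
h(J,f,f')\le(T_mg)(\kappa),\qquad\text{where }g(\kappa')=h(J,L^{\kappa'}).
\end{equation}
This holds trivially for $\kappa=0$ as well. The next two lemmas are purely numerical.

\begin{lem}\label{commute}
If $m\le n$, then $T_mT_ng\le T_nT_mg$.
\end{lem}

\begin{proof}
Put $\sigma_p(u)=\sum_{i=0}^{p-1}[u-i]_+$. This is convex in $u$ and non-decreasing in $p$. The number $(T_mT_ng)(\kappa)$ is the maximum of
\[
g(p)-\sigma_{p+e'}(m-e)-\sigma_p(n-e')
\]
over all non-negative $p,e,e'$ with sum $\kappa$. Fix such a triple. If $e'\ge n-m$, the triple $(p,\ e+n-m,\ e'-n+m)$ gives a term of $(T_nT_mg)(\kappa)$ that is at least as large. Otherwise use the triple $(p,e+e',0)$, which gives
\[
g(p)-\sigma_p(n-e-e')-\sigma_p(m).
\]
The numbers $n-e-e'$ and $m$ lie between $m-e$ and $n-e'$, and the two pairs have the same sum. By convexity this term is again at least as large.
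\end{proof}

Fix integers $1\le d\le j$ and $m_0\ge0$. For $c\ge0$ put
\[
\Psi_c(E,\kappa)=\max\left\{0,\ E,\ \tfrac12\left(E+c\min\{\kappa,m_0\}^2\right)\right\}.
\]
This is non-decreasing in $E$, and $\Psi_0(E,\kappa)=[E]_+$. We now show that each application of $T_m$ lowers the constant $c$ by $1/3$.

\begin{lem}\label{step}
Let $N$ be a list of multiplicities with largest entry $n_1$, where $n_1=0$ if $N$ is empty. Suppose that $g$ satisfies, for $0\le\kappa\le d$,
\[
\text{\rm(A)}\quad g(\kappa)\le\sum_{t=0}^{\kappa-1}[w_N(t)]_+,\qquad\qquad\text{\rm(B)}\quad g(\kappa)\le\Psi_c(E_N(\kappa),\kappa).
\]
Let $m\ge1$ satisfy $\max\{n_1,m_0\}\le m\le j+1-d$, and let $N'$ be $N$ with $m$ appended. Put $c'=[c-\frac13]_+$ and
\[
Z(\kappa)=\sum_{t=0}^{\kappa-1}[m+n_1-j-1-t]_+.
\]
Then, for $0\le\kappa\le d$,
\[
(T_mg)(\kappa)\le\Psi_{c'}\big(E_{N'}(\kappa)+Z(\kappa),\kappa\big).
\]
If $m+n_1\le j+1$, then $T_mg$ satisfies {\rm(A)} and {\rm(B)} for $N'$ and $c'$.
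\end{lem}

\begin{proof}
Fix $0\le\kappa'\le\kappa\le d$. Write $w=w_N$ and
\[
\rho(t)=[m-\kappa+1+t]_+,\qquad\eta(t)=[\rho(t)+n_1-j-1]_+,\qquad\tau=\sum_{t=0}^{\kappa'-1}\rho(t).
\]
Reversing the order of summation gives
\[
\sum_{t=0}^{\kappa-1}\rho(t)=\sum_{t=0}^{\kappa-1}[m-t]_+,\qquad\sum_{t=0}^{\kappa-1}\eta(t)=Z(\kappa).
\]
We have to bound $g(\kappa')-\tau$. The asserted bounds are non-negative, so we may assume $g(\kappa')>\tau$. We first show that
\begin{equation}\label{dominate}
w(t)-\rho(t)+\eta(t)\ge0\qquad\text{for }\kappa'\le t<\kappa.
\end{equation}
If at most one entry of $N$ exceeds $t$, then $w(t)=\min\{j+1-t,\ j+1-n_1\}$. Since $\rho(t)\le m<j+1-t$, \eqref{dominate} follows. If at least two entries exceed $t$, then on $[0,t]$ the function $w$ increases by at least $1$ at each step, and $\rho$ by at most $1$. So $w(t)<\rho(t)$ would give $[w(s)]_+\le\rho(s)$ for all $s\le t$. By (A) we would have $g(\kappa')\le\tau$, a contradiction. This proves \eqref{dominate}.

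Let $S\ge0$ be the sum of the left side of \eqref{dominate} over $\kappa'\le t<\kappa$, and put $E'=E_{N'}(\kappa)+Z(\kappa)$. Then
\begin{equation}\label{balance}
E_N(\kappa')-\tau+S\le E'.
\end{equation}
Next we show that
\begin{equation}\label{gain}
\tau+S\ge\tfrac13\min\{\kappa',m\}^2 .
\end{equation}
If $\kappa\le m$, then $\rho(t)\ge t+1$, so already $\tau\ge\kappa'^2/2$. If $\kappa>m$, put
\[
\alpha=\min\{\kappa-m,\ \kappa-\kappa',\ m\},\qquad\gamma=[m-\kappa+\kappa']_+.
\]
Each of the three possible values of $\alpha$ gives $\alpha+\gamma\ge\min\{\kappa',m\}$. We have $\tau=\binom{\gamma+1}2$. For $1\le i\le\alpha$, the index $t=\kappa-i$ satisfies $t\ge\kappa'$ and $t\ge m\ge n_1$. Hence $w(t)=j+1-t\ge m+i$, while $\rho(t)=m+1-i$. So $S\ge\sum_{i=1}^\alpha(2i-1)=\alpha^2$. Now \eqref{gain} follows from $\alpha^2+\gamma^2/2\ge(\alpha+\gamma)^2/3$.

Put $\nu=\min\{\kappa',m_0\}\le\min\{\kappa',m\}$. By \eqref{balance} and \eqref{gain}, we have $E_N(\kappa')-\tau\le E'$ and
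\[
\tfrac12\big(E_N(\kappa')+c\nu^2\big)-\tau\le\tfrac12\big(E'+c\nu^2-\tau-S\big)\le\tfrac12\big(E'+c'\min\{\kappa,m_0\}^2\big).
\]
With (B), this gives $g(\kappa')-\tau\le\Psi_{c'}(E',\kappa)$.

Finally, suppose that $m+n_1\le j+1$. Then $\eta$ and $Z$ vanish, so (B) holds for $T_mg$. By (A) and \eqref{dominate},
\[
g(\kappa')-\tau\le\sum_{t=0}^{\kappa-1}\big([w(t)]_+-\rho(t)\big)=\sum_{t=0}^{\kappa-1}\big([w(t)]_+-[m-t]_+\big)\le\sum_{t=0}^{\kappa-1}[w_{N'}(t)]_+,
\]
which is (A) for $T_mg$.
\end{proof}

Theorem \ref{main} will follow from the next statement, in which one of the powers may have any degree.

\begin{thm}\label{series}
Let $f_1,\dots,f_r\in R$ have degrees $1\le d_1\le\dots\le d_r$. Suppose that each $f_i$ is a general form, a product of general linear forms, or a power of a general linear form, and that at most one $f_i$ with $i\le6$ is taken to be a power. Then $R/(f_1,\dots,f_r)$ has Hilbert series \eqref{froberg}.
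\end{thm}

\begin{proof}
Put $I=(f_1,\dots,f_r)$. For $r\le3$ this is a complete intersection, so let $r\ge4$. By Anick's theorem and semicontinuity, it is enough to show for each $j\ge d_1$ that $h(I)$ is at most its value for general forms. We distinguish two cases.

\vskip 2mm
\noindent\underline{Case (i)} Suppose that $j\ge d_3+d_4$. Specialize $f_1,\dots,f_4$ to powers. Remark \ref{classical}(2) gives $h(I)=0$.

\vskip 2mm
\noindent\underline{Case (ii)} Suppose that $j<d_3+d_4$. Let $f_1,\dots,f_s$ be the generators of degree at most $j$, and let $m_1\ge\dots\ge m_s$ be their multiplicities. Then
\begin{equation}\label{nokoszul}
m_i+m_{i+1}\le j+1\qquad\text{for }3\le i<s.
\end{equation}
Put $p=\min\{s,6\}$. After specializing, we may assume that exactly one of $f_1,\dots,f_p$, say $f_u$, is a power, that the others are products, and that $f_{p+1},\dots,f_s$ are powers. Set
\[
X=(f_{p+1},\dots,f_s),\qquad d=d_1,\qquad g(\kappa)=h(X,L^\kappa).
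\]
We claim that
\begin{equation}\label{chain}
h(I)\le(T_{m_2}T_{m_3}\cdots T_{m_p}\,g)(d_1).
\end{equation}
For $p=1$ this is an equality. If $p>1$ and $u=1$, apply \eqref{operator} to the pair $(f_1,f_2)$, then to the pairs $(L^\kappa,f_3)$ with $\kappa\le d_1$, and so on. If $u>1$, begin with the pair $(f_1,f_u)$ and then treat the remaining products in order. This gives \eqref{chain} with $T_{m_u}$ moved to the front, and Lemma \ref{commute} returns it to its place.

Take $m_0=m_7$ if $s\ge7$, and $m_0=0$ otherwise. By \eqref{rows} and Lemma \ref{packing}, $g$ satisfies (A) and (B) with $N=(m_{p+1},\dots,m_s)$ and $c=3/2$. Apply Lemma \ref{step} with $m=m_p,m_{p-1},\dots,m_2$ in turn. By \eqref{nokoszul}, conditions (A) and (B) are preserved until the last application. If $s\ge7$, there are five applications, and the final constant is $[\frac32-\frac53]_+=0$. If $s\le6$, the constant plays no role, since $m_0=0$.

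Let $H$ be the Hilbert function of $R$ modulo a form of degree $d_1$. By \eqref{hypersurface}, the bound we have obtained is
\begin{equation}\label{final}
h(I)\le\Big[H(j)-\sum_{i=2}^rH(j-d_i)+H(j-d_2-d_3)\Big]_+ .
\end{equation}
The last term is the number $Z(d_1)$ from the last application, and it vanishes if $s\le2$.

Now consider general forms of degrees $d_1,\dots,d_r$. The first three form a regular sequence, whose quotient has dimension
\[
H(j)-H(j-d_2)-H(j-d_3)+H(j-d_2-d_3)
\]
in degree $j$. For $i\ge4$, the $i$-th form lowers this dimension by at most $H(j-d_i)$. So the right side of \eqref{final} is a lower bound for general forms, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Put $A=R/I$ and let $k\ge1$. Both $I$ and $(I,L^k)$ satisfy the hypothesis of Theorem \ref{series}, once the generators are ordered by degree with the $F_i$ first in case of ties. If $[A/L^kA]_j=0$, then $\times L^k$ maps onto $[A]_j$. Otherwise neither Hilbert series has been cut off by degree $j$, so
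\[
\dim_\K[A/L^kA]_j=\dim_\K[A]_j-\dim_\K[A]_{j-k}
\]
and $\times L^k$ is injective on $[A]_{j-k}$.

(b) We argue as Migliore and Mir\'o-Roig \cite{MM03} did for general forms. Let $f_1,\dots,f_r$ be the generators of $I$, and let $A^{(i)}$ be the quotient of the polynomial ring in four variables by the first $i$ of them. Theorem \ref{series} applies to each $B^{(i)}=A^{(i)}/LA^{(i)}$. If $[B^{(r)}]_j=0$, then $\times L$ maps onto $[A^{(r)}]_j$. Otherwise, as in (a), each $f_i$ acts injectively on $B^{(i-1)}$ in target degrees at most $j$.

We show by induction on $i$ that $L$ then acts injectively on $A^{(i)}$ in these degrees. This is clear for $i=0$. Suppose that $Lu=f_iv$ in $A^{(i-1)}$, in a degree at most $j$. The class of $v$ in $B^{(i-1)}$ is zero, so $v=Lv'$. By induction $u=f_iv'$, so $u=0$ in $A^{(i)}$.
\end{proof}

\begin{rem}\label{one}
One general form is not enough. Take five general linear forms, raised to the power $21$, and let $j=34$. Their multiplicities are $14$. The dual system contains the square of the conic through the five points times any form of degree $30$ with multiplicity $12$ at each of them. Its dimension is therefore at least $496-5\cdot78=106$. A further form of degree $21$ lowers this by at most $\dim_\K[R]_{13}=105$. So the quotient is nonzero in degree $34$, although the coefficient of \eqref{froberg} there is $630-6\cdot105=0$. Thus the least number that can replace five in Theorem \ref{main} is at least two.
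\end{rem}

In Theorem \ref{mrp} only one general form is available. We make up for this by applying Proposition \ref{exchange} to six powers at once.

\begin{proof}[Proof of Theorem \ref{mrp}]
Put $I=(\ell_1^{a_1},\dots,\ell_r^{a_r})$, $m_i=j+1-a_i$ and $e=j-k$. The map is injective if $j<a_1$ or $e<0$, so assume $m_1\ge1$ and $e\ge0$. If $36^2$ exponents equal $a_1$ and $j+1<36m_1$, then $[A]_j=0$ by Theorem \ref{duality} and Remark \ref{classical}(1). So the second assertion follows from the first, and from now on $j+1\ge36m_1$. We discard the generators of degree greater than $j$ and let $r\ge1$ denote the number that remain.

\vskip 2mm
\noindent\underline{Case (i)} Suppose that $e+2\ge6m_1$. Let $H$ be the Hilbert function of $R/(F)$ and put $E'=H(j)-\sum_iH(j-a_i)$. It is enough to prove
\begin{equation}\label{goal}
h(I,F)\le[E']_+ .
\end{equation}
Indeed, if $h(I,F)=0$, then $\times F$ is surjective. Otherwise \eqref{goal} says that the map $\bigoplus_i[R/(F)]_{j-a_i}\to[R/(F)]_j$ given by the powers is injective. Then $Fu=\sum\ell_i^{a_i}u_i$ forces $F$ to divide every $u_i$. So $u\in I$, and $\times F$ is injective.

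To prove \eqref{goal}, specialize $F$ to a product of general linear forms. Put $q=\min\{r,6\}$ and $X=(\ell_{q+1}^{a_{q+1}},\dots,\ell_r^{a_r})$. Let $N$ be the list of multiplicities of $X$, and write $w=w_N$. Put $m=m_7$ if $r\ge7$, and $m=0$ otherwise. With
\[
\rho(t)=\sum_{i=1}^q[m_i-k+1+t]_+,\qquad0\le t<k,
\]
Proposition \ref{exchange} bounds $h(I,F)$ by the maximum over $0\le\kappa\le k$ of
\[
h(X,L^\kappa)-\tau,\qquad\text{where }\tau=\sum_{t=0}^{\kappa-1}\rho(t).
\]
Fix $\kappa$ for which this difference is positive.

We claim that $w(t)\ge\rho(t)$ for $\kappa\le t<k$. Note that $\rho\le6m_1$ and that $\rho$ increases by at most $6$ at each step. There are three possibilities.
\begin{itemize}
\item[a)] If $t\ge m$, then $w(t)=j+1-t\ge e+2\ge6m_1$.
\item[b)] If $t<m$ and at most six entries of $N$ exceed $t$, then $w(t)\ge j+1-6m\ge6m_1$.
\item[c)] If at least seven entries exceed $t$, then $w-\rho$ is non-decreasing on $[0,t]$. So $w(t)<\rho(t)$ would give $h(X,L^\kappa)\le\tau$ by \eqref{rows}, a contradiction.
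\end{itemize}
This proves the claim. Put $S=\sum_{t=\kappa}^{k-1}(w(t)-\rho(t))\ge0$. By \eqref{hypersurface},
\[
E_N(\kappa)-\tau+S=E'.
\]

Let $\mu=\min\{\kappa,m\}$. We show that $\tau+S\ge3\binom\mu2$. We may assume $\mu\ge1$, so that $q=6$ and $m_1,\dots,m_6\ge m$. If $k\le m$, then $\tau\ge6\binom{\kappa+1}2$, which suffices. If $k>m$, put $\alpha=\min\{k-m,\ k-\kappa,\ m\}$ and $\gamma=[m-k+\kappa]_+$. As in Lemma \ref{step}, $\alpha+\gamma\ge\mu$ and $\tau\ge6\binom{\gamma+1}2$. For $1\le i\le\alpha$ we have $w(k-i)\ge6m_1$ by a), and $\rho(k-i)\le6m_1-6(i-1)$. Hence $S\ge6\binom\alpha2$, and
\[
\tau+S\ge\tfrac32\big((\alpha+\gamma)^2+(\alpha-\gamma-1)^2-1\big)\ge\tfrac32(\mu^2-1)\ge3\binom\mu2 .
\]
Lemma \ref{packing} applies because $\kappa\le j-e\le j+1-m$. It gives
\[
h(X,L^\kappa)-\tau\le\max\{0,\ E',\ E'/2\}=[E']_+,
\]
which proves \eqref{goal}.

\vskip 2mm
\noindent\underline{Case (ii)} Suppose that $e+2<6m_1$, and now write $m=m_1$. Since $e<35m\le a_1$, we have $[A]_e=[R]_e$. If $h(I)>\dim_\K[R]_e$, add $j$-th powers of general linear forms until equality holds. Each lowers $h(I)$ by one, and surjectivity of $\times F$ for the enlarged ideal implies injectivity for the original one. So we may assume $h(I)\le\dim_\K[R]_e$ and prove surjectivity.

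Under this assumption,
\[
\sum_i\binom{m_i+1}2\ge\binom{j+2}2-\binom{e+2}2\ge18m(j+1)-18m^2.
\]
Let $D=\dim_\K[R/(x^{6m})]_j=6m(j+1)-18m^2+3m$. The right side above is at least $3(D+2m^2)$, and $3\binom m2+\binom{m+1}2\le2m^2$. Choosing generators one at a time, we can therefore form three disjoint sets of them, in each of which
\[
\sum\binom{m_i+1}2\ge D+3\binom m2.
\]
Let $X_1,X_2,X_3$ be the ideals they generate. Lemma \ref{packing} gives
\[
h(X_1,x^{6m})=h(X_2,y^{6m})=h(X_3,z^{6m})=0.
\]

Let $I_\eps$ be obtained from $I$ by substituting $x\mapsto\eps x$ in the first set, $y\mapsto\eps y$ in the second and $z\mapsto\eps z$ in the third. For all but finitely many $\eps$, the space $[I_\eps]_j$ has the generic codimension $n=h(I)$. Let $W$ be its limit as $\eps\to0$.

If $u$ is a monomial of degree $j$ not divisible by $x^{6m}$, then $X_1$ contains a form $u+x^{6m}u'$. After substituting and rescaling, this form tends to $u$, so $u\in W$. The same holds for $y$ and $z$. Fix a monomial order, let $W_0$ be the initial space of $W$, and let $u_1>\dots>u_n$ be the monomials of degree $j$ outside $W_0$. They are all divisible by $(xyz)^{6m}$, hence by every monomial of degree $e$.

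Choose monomials $v_1>\dots>v_n$ of degree $e$. On their span, the map $\times F:[R]_e\to[R]_j/W_0$ has a square matrix whose $(a,b)$ entry is the coefficient of $u_a/v_b$ in $F$. The coefficient of $u_1/v_n$ occurs in only one position, and the complementary submatrix has the same form. By induction on $n$, the determinant is a nonzero polynomial in the coefficients of $F$. Thus $W_0+F[R]_e=[R]_j$ for general $F$. Since $W_0$ is a limit of images of $W$ under diagonal changes of coordinates, the same holds for $W$. It then holds for $[I_\eps]_j$ with $\eps$ general, and hence for $[I]_j$. So $\times F$ is surjective.
\end{proof}

\end{document}
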